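\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\title{A short proof of the rank formula for\\
${\mathcal A}$-hypergeometric differential-difference equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}

\newcommand{\rank}{\operatorname{rank}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\supp}{\operatorname{supp}}

\def\HH{{\boldsymbol{H}}}
\def\A{{\mathcal A}}
\def\C{{\mathbf C}}
\def\D{{\boldsymbol{D}}}
\def\N{{\mathbf N}}
\def\R{{\mathbf R}}
\def\U{{\mathbf U}}
\def\Q{{\mathbf Q}}
\def\Z{{\mathbf Z}}
\numberwithin{equation}{section}

\begin{document}

\maketitle

\begin{abstract}
Ohara and Takayama proved that the $\A$-hypergeometric
differential-difference system $\HH_A$ has holonomic rank $\vol(A)$.
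We derive this from one comparison of leading monomials and one count of
lattice points. The proof also gives an explicit basis of shift operators.
\end{abstract}

\section{Introduction}

This paper gives an elementary, self-contained proof of the formula
$\rank(\HH_A)=\vol(A)$, the main theorem of Ohara and Takayama
\cite[Theorem 3]{OT}.

Let $A$ be an integer $d\times n$ matrix of rank $d$ with columns
$a_1,\ldots,a_n$. The system $\HH_A$ consists of differential equations in
$x$ and shift relations in $s$ which are read off formally from
\[
\int e^{g(x,t)}\,t^{-s}\,\frac{dt_1}{t_1}\cdots\frac{dt_d}{t_d},
\qquad g(x,t)=\sum_{j=1}^n x_jt^{a_j}.
\]
Gel'fand and Graev studied these equations under the name GG-system \cite{GG}.

For the $\A$-hypergeometric differential system with a fixed generic
parameter, the equality of rank and volume is due to Gel'fand, Zelevinsky
and Kapranov \cite{GZK} for homogeneous $A$, and to Adolphson \cite{Ad} in
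general. The proof for $\HH_A$ in \cite{OT} starts from Adolphson's theorem.
It obtains the upper bound from contiguity operators, and the lower bound
from the Wronskian of convergent series built by homogenization.
Another route is to pass to twisted de Rham cohomology by the algebraic
Mellin transform of Loeser and Sabbah \cite{LS}, and then to use the
computation of that cohomology for nondegenerate Laurent polynomials
(Adolphson and Sperber \cite{AS}; see Fu \cite{Fu} for a recent treatment).
This rests on Kouchnirenko's theory \cite{Ko}.

The work closest to ours is that of Borisov and Horja for homogeneous $A$.
Borisov \cite{Bo} takes the lattice points in certain parallelepipeds of a
regular triangulation. By a degeneration he shows that they span the
semigroup ring of the cone modulo the elements $t_i\,\partial g/\partial t_i$,
and he deduces that these elements form a regular sequence. Borisov and Horja
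\cite[Section 5]{BH} conclude that this ring is a free module for the
action (\ref{eq:s}) below. The parallelepipeds and the convexity inequality
(\ref{eq:convex}) that we use are variants of those in \cite{Bo}. Related
monomial bases were given by Pedersen and Sturmfels \cite{PS} for sparse
polynomial systems and, using \cite{Ad} and \cite{OT}, by Hibi, Nishiyama and
Takayama \cite{HNT} for the differential system.

Our observation is that no spanning argument is needed. The linear
independence of $\vol(A)$ monomials is visible from leading terms
(Theorem~\ref{th:indep}). A count of lattice points, of the kind familiar
from Hilbert functions, shows that there is no room for more
(Theorem~\ref{th:main}). Thus we use no rank theorem, contiguity operator,
series, nondegeneracy condition or regular sequence, and all matrices $A$ are
treated at once. We take only two geometric facts for granted. For a polytope
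$P\subset\R^d$, the ratio $\#(kP\cap\Z^d)/k^d$ tends to the Euclidean volume
of $P$. A half-open parallelepiped spanned by $d$ independent integer vectors
contains $|\det|$ lattice points.

The proof of the rank formula ends in Section~\ref{sec:main}. Since \cite{OT}
also asserts the existence of $\vol(A)$ convergent series solutions, we add a
direct verification of that statement in Section~\ref{sec:series}.

\section{Holonomic rank}\label{sec:rank}

We keep the notation of \cite{OT} and put $\N=\{0,1,2,\ldots\}$. The
$\C$-algebra $\D$ is generated by $x_j,\partial_j$ $(1\le j\le n)$ and
$s_i,S_i^{\pm1}$ $(1\le i\le d)$. The generators commute, except that
\[
\partial_jx_j=x_j\partial_j+1,\qquad S_i^{\pm1}s_i=(s_i\pm1)S_i^{\pm1}.
\]
Allowing coefficients in $\C(s,x)$ instead of $\C[s,x]$ gives the algebra
$\U$. For a left ideal $I\subset\D$ one defines
\[
\rank(I)=\dim_{\C(s,x)}\U/\U I .
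\]

The operators $S^u\partial^m$ $(u\in\Z^d,\ m\in\N^n)$ form a left basis of
$\D$ over $\C[s,x]$ and of $\U$ over $\C(s,x)$. Hence
\[
\U/\U I=\C(s,x)\otimes_{\C[s,x]}\D/I .
\]
So, given any set that generates $\D/I$ over $\C[s,x]$, the number $\rank(I)$
is the supremum of the sizes of its $\C[s,x]$-linearly independent subsets.

\section{$\A$-hypergeometric differential-difference equations}\label{sec:main}

Let $A=(a_{ij})$ be an integer $d\times n$ matrix of rank $d$. In \cite{OT}
the columns are also assumed to be nonzero and to generate $\Z^d$; we do not
need this here. The system $\HH_A$ is the left ideal of $\D$ generated by
\[
\sum_{j=1}^na_{ij}x_j\partial_j-s_i\quad(1\le i\le d),
\qquad
\partial_j-S^{-a_j}\quad(1\le j\le n).
\]

\begin{definition}\rm
Let $P$ be the convex hull of $0,a_1,\ldots,a_n$. The {\it normalized volume}
$\vol(A)$ is $d!$ times the Euclidean volume of $P$.
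\end{definition}

\begin{theorem}\label{th:indep}
There is a finite set $B\subset\Z^d$ with $\#B\ge\vol(A)$ such that the
classes of $S^{-b}$, $b\in B$, in $\D/\HH_A$ are linearly independent over
$\C[s,x]$.
\end{theorem}

We prepare two lemmas. The first is the usual Mellin dictionary
$S^{-u}\leftrightarrow t^u$.

\begin{lemma}\label{lem:model}
There is a $\C[x]$-linear isomorphism
$\D/\HH_A\simeq M:=\C[x][t_1^{\pm1},\ldots,t_d^{\pm1}]$ which sends $S^{-u}$
to $t^u$, and under which $s_i$ acts $\C[x]$-linearly by
\begin{equation}\label{eq:s}
s_i\bullet t^u=u_it^u+\sum_{j=1}^na_{ij}\,x_jt^{u+a_j}.
\end{equation}
\end{lemma}

\begin{proof}
Let $x_j$ and $S_i$ act on $M$ as multiplication by $x_j$ and $t_i^{-1}$.
With $g=\sum_jx_jt^{a_j}$, let $\partial_j$ and $s_i$ act as
$e^{-g}\circ\frac{\partial}{\partial x_j}\circ e^g$ and
$e^{-g}\circ t_i\frac{\partial}{\partial t_i}\circ e^g$. These operators
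satisfy (\ref{eq:s}) and the relations of $\D$, and $\HH_A$ annihilates $1$.
We get a $\D$-linear map $\D/\HH_A\to M$ sending the classes $x^mS^{-u}$ to
the $\C$-basis $x^mt^u$. Modulo $\HH_A$ we have
\[
\partial_jS^{-u}\equiv S^{-u-a_j},\qquad
s_iS^{-u}=S^{-u}(u_i+s_i)\equiv u_iS^{-u}+\sum_ja_{ij}x_jS^{-u-a_j}.
\]
So the $\C$-span of these classes is a $\D$-submodule containing $1$, and the
map is bijective.
\end{proof}

For $\mu\in\R^n$ put $\deg\mu=\mu_1+\cdots+\mu_n$. Order $\R^n$ by comparing
$(\deg\mu,\mu_1,\ldots,\mu_n)$ lexicographically. This total order $\prec$ is
preserved by translations and by positive scalars. For $u$ in the cone
$K=A\R^n_{\ge0}$, put
\[
\lambda(u)=\min\nolimits_{\prec}\{\mu\in\R^n_{\ge0}\mid A\mu=u\}.
\]
The minimum exists, since we minimize $\deg\mu,\mu_1,\ldots,\mu_n$ in turn and
the sets $\{\mu\in\R^n_{\ge0}\mid\deg\mu\le c\}$ are compact. For
$\sigma\subset\{1,\ldots,n\}$, we write $A_\sigma=(a_j)_{j\in\sigma}$ and view
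$\R^\sigma$ as a coordinate subspace of $\R^n$.

\begin{lemma}\label{lem:support}
Let $u\in K$ and $\sigma=\supp\lambda(u)$. Then $\lambda(A\mu)=\mu$ for all
$\mu\in\R^\sigma_{\ge0}$. In particular the columns of $A_\sigma$ are linearly
independent, and $\#\sigma\le d$.
\end{lemma}

\begin{proof}
The vector $c=\lambda(A\mu)-\mu$ satisfies $Ac=0$, $c\preceq0$, and $c_j\ge0$
for $j\notin\sigma$. For small $\varepsilon>0$, the vector
$\lambda(u)+\varepsilon c$ is a nonnegative preimage of $u$, so $c\succeq0$.
Hence $c=0$. It follows that $A$ is injective on $\R^\sigma_{\ge0}$, and
therefore on $\R^\sigma$.
\end{proof}

Let $T$ be the set of those supports $\supp\lambda(u)$, $u\in K$, which have
$d$ elements. (This is the standard linear programming description of a
regular triangulation, cf.\ \cite[Chapter 8]{St}. We use nothing about it
beyond Lemma~\ref{lem:support}.) Put
\begin{equation}\label{eq:B}
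B_\sigma=\Z^d\cap\Bigl\{\sum_{j\in\sigma}\mu_ja_j\Bigm|0<\mu_j\le1\Bigr\},
\qquad B=\bigcup_{\sigma\in T}B_\sigma .
\end{equation}
The union is disjoint, because $\supp\lambda(b)=\sigma$ for $b\in B_\sigma$.

\begin{proof}[Proof of Theorem~\ref{th:indep}]
A point $u\in P$ has $\deg\lambda(u)\le1$, so it lies in the simplex with
vertices $0$ and $a_j$, $j\in\supp\lambda(u)$. Thus the simplices given by
$\sigma\in T$ cover $P$ up to measure zero, and
\[
\vol(A)\le\sum_{\sigma\in T}|\det A_\sigma|=\#B .
\]

For $\sigma\in T$ consider the linear forms
$y_\sigma=(y_{\sigma j})_{j\in\sigma}=A_\sigma^{-1}s$. The products
$x^my_\sigma^\alpha$ form a $\C$-basis of $\C[s,x]$. So we must show that the
elements
\begin{equation}\label{eq:family}
x^my_\sigma^\alpha\bullet t^b
\qquad(\sigma\in T,\ b\in B_\sigma,\ \alpha\in\N^\sigma,\ m\in\N^n)
\end{equation}
of $M$ are linearly independent over $\C$. Order the monomials $x^mt^u$ with
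$u\in K$ by comparing $\lambda(u)-m$ under $\prec$, and break ties by
comparing $m$. This is a total order, since these two vectors determine $u$.
We show that the elements (\ref{eq:family}) have distinct largest monomials.

Multiplying (\ref{eq:s}) by $A_\sigma^{-1}$ gives, for $j\in\sigma$,
\[
y_{\sigma j}\bullet t^u=
\Bigl(x_jt^{a_j}+(A_\sigma^{-1}u)_j
+\sum_{l\notin\sigma}(A_\sigma^{-1}a_l)_j\,x_lt^{a_l}\Bigr)t^u .
\]
Hence (\ref{eq:family}) is a linear combination of monomials
$x^{m+\nu}t^{b+A\nu}$ with $\nu\in\N^n$ and $\nu_j\le\alpha_j$ for
$j\in\sigma$, and the term $\nu=\alpha$ has coefficient $1$. By the definition
of $\lambda$,
\begin{equation}\label{eq:convex}
\lambda(b+A\nu)-\nu\preceq\lambda(b).
\end{equation}
By Lemma~\ref{lem:support}, equality holds if $\nu\in\N^\sigma$. It fails
otherwise, since $\lambda(b)+\nu$ then has more than $d$ nonzero entries. The
exponents $\nu\in\N^\sigma$ which occur satisfy $\nu\preceq\alpha$. So the
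largest monomial of (\ref{eq:family}) is
\[
x^{m+\alpha}t^{b+A\alpha}.
\]
From this monomial we recover $\lambda(b+A\alpha)=\lambda(b)+\alpha$ and its
support $\sigma$. As $0<\lambda(b)_j\le1$ for $j\in\sigma$, we then recover
$\alpha$, and finally $b$ and $m$. Thus the largest monomials are distinct.
\end{proof}

\begin{theorem}\label{th:main}
We have $\rank(\HH_A)=\vol(A)$. The operators $S^{-b}$, with $b$ in the set
$B$ of {\rm(\ref{eq:B})}, form a basis of $\U/\U\HH_A$ over $\C(s,x)$.
\end{theorem}

\begin{proof}
Let $E\subset\Z^d$ be a finite set such that the $t^u$, $u\in E$, are linearly
independent over $\C[s,x]$. Every lattice translate of $E$ has the same
property, because $S^vp(s,x)=p(s+v,x)S^v$. Since $P$ has interior points, we
may assume $E\subset cP$ for some $c\in\N$.

By (\ref{eq:s}), applying $s_i$ adds one of the points $0,a_1,\ldots,a_n$ of
$P$ to the exponent of $t$. So the elements $s^\alpha\bullet t^u$ with
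$u\in E$, $\alpha\in\N^d$, $\alpha_1+\cdots+\alpha_d\le k$ lie in the free
$\C[x]$-module with basis $t^v$, $v\in(c+k)P\cap\Z^d$. They are linearly
independent over $\C[x]$, whence
\[
\#E\cdot\binom{k+d}{d}\le\#\bigl((c+k)P\cap\Z^d\bigr).
\]
Dividing by $k^d/d!$ and letting $k\to\infty$, we get $\#E\le\vol(A)$. The
$t^u$ generate $M$ over $\C[s,x]$, so Section~\ref{sec:rank} and
Theorem~\ref{th:indep} give
\[
\vol(A)\le\#B\le\rank(\HH_A)\le\vol(A).\qedhere
\]
\end{proof}

\section{Convergent series solutions}\label{sec:series}

This section is not used above. Its series are those of Gel'fand and Graev
\cite[Sections 2 and 3]{GG}, and its method is the classical one of
\cite{GZK}. Put $x_j=e^{z_j}$ and $\mathrm i=\sqrt{-1}$. For $\sigma\in T$,
let $V_\sigma(s)$ be the set of $v\in\C^n$ with $Av=s$ and $v_l\in\N$ for
$l\notin\sigma$. Let $p$ run over a set of representatives of
$\Z^\sigma/A_\sigma^{\mathsf T}\Z^d$, and put
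\[
\phi_{\sigma,p}(s,z)=\sum_{v\in V_\sigma(s)}
\frac{e^{v\cdot(z+2\pi\mathrm ip)}}{\prod_{j=1}^n\Gamma(v_j+1)} .
\]
The number of these series is $\sum_{\sigma\in T}|\det A_\sigma|=\vol(A)$.

\begin{theorem}\label{th:series}
There is a nonempty open set $\Omega\subset\C^n$ such that the series
$\phi_{\sigma,p}$ converge locally uniformly on $\C^d\times\Omega$ to
solutions of $\HH_A$. If the columns of $A$ generate $\Z^d$, then for generic
$s$ they are linearly independent functions of $z$.
\end{theorem}

\begin{proof}
Let $e_l$ be the $l$-th unit vector and put
$c_{\sigma l}=e_l-A_\sigma^{-1}a_l$ for $l\notin\sigma$. The elements of
$V_\sigma(s)$ are
\[
v=A_\sigma^{-1}s+\sum_{l\notin\sigma}k_lc_{\sigma l},\qquad k_l\in\N .
\]
For $b\in B_\sigma$ and small $\varepsilon>0$, the vector
$\lambda(b)+\varepsilon c_{\sigma l}$ is a nonnegative preimage of $b$. Hence
$c_{\sigma l}\succ0$, and in particular $\deg c_{\sigma l}\ge0$.

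Let $s$ range over a compact set, and put $\xi=\operatorname{Re}v$ and
$N=1+\sum_lk_l$. Since $\operatorname{Im}v$ is bounded, Stirling's formula and
the reflection formula give a constant $C$ with
\[
|\Gamma(v_j+1)|^{-1}\le C\,3^{|\xi_j|}(1+|\xi_j|)^{-\xi_j}
\le C\,e^{Nr_j(\log3+|\log r_j|)}N^{-\xi_j},
\qquad r_j=\frac{1+|\xi_j|}{N}.
\]
For large $N$ the $r_j$ are bounded in terms of $A$ alone. Also $\deg\xi$ is
bounded below. So $\prod_j|\Gamma(v_j+1)|^{-1}=O(\rho^N)$, with $\rho$
depending only on $A$. This gives absolute and locally uniform convergence for
$z$ in
\[
\Omega=\{z\mid\operatorname{Re}(c_{\sigma l}\cdot z)<-\log\rho
\ \text{ for all }\sigma\in T,\ l\notin\sigma\}.
\]
For small $\varepsilon>0$, the vector $w=(1+\varepsilon^j)_{j=1}^n$ satisfies
$c_{\sigma l}\cdot w>0$ for all $\sigma$ and $l$. So $\Omega$ contains the
large negative multiples of $w$.

The first $d$ generators of $\HH_A$ annihilate each term, because $Av=s$. The
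operator $\partial_j$ kills the terms with $v_j=0$, and in general sends the
term indexed by $v$ to the term indexed by $v-e_j$. Thus
$\partial_j\phi_{\sigma,p}(s,z)=\phi_{\sigma,p}(s-a_j,z)$.

Finally, fix $s$ such that no entry of any $A_\sigma^{-1}s$ is rational. Then
the sets $V_\sigma(s)$ are disjoint and no term of the series vanishes. The
exponents $v$ fall into finitely many classes modulo $\Z^n$. The sums over
different classes transform by different characters under the translations
$2\pi\mathrm i\Z^n$ of $\Omega$, and each is an exponential times a convergent
Laurent series in $x$. So a relation
$\sum\gamma_{\sigma,p}\phi_{\sigma,p}=0$ holds term by term:
\[
\sum_p\gamma_{\sigma,p}\,e^{2\pi\mathrm i\,p\cdot A_\sigma^{-1}s}\,
e^{-2\pi\mathrm i\,p\cdot A_\sigma^{-1}u}=0
\qquad\Bigl(\sigma\in T,\ u\in\sum_{l\notin\sigma}\N a_l\Bigr).
\]
If the columns generate $\Z^d$, these $u$ represent every element of the
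finite group $\Z^d/A_\sigma\Z^\sigma$. The last factors, as functions of $u$,
are distinct characters of this group. Hence all $\gamma_{\sigma,p}$ vanish.
\end{proof}

\begin{example}\rm
Take $A=(1\ \ 2\ \ 3)$, the example of \cite{OT}. Here
$\lambda(u)=(0,0,u/3)$, $T=\{\{3\}\}$ and $B=\{1,2,3\}$. Translating $B$ gives
the basis $1,S^{-1},S^{-2}$, and (\ref{eq:s}) with $u=0$ gives the difference
Pfaffian system
\[
S^{-1}\bullet
\begin{pmatrix}f\\ S^{-1}\bullet f\\ S^{-2}\bullet f\end{pmatrix}
=
\begin{pmatrix}
0&1&0\\ 0&0&1\\
\frac{s}{3x_3}&-\frac{x_1}{3x_3}&-\frac{2x_2}{3x_3}
\end{pmatrix}
\begin{pmatrix}f\\ S^{-1}\bullet f\\ S^{-2}\bullet f\end{pmatrix}.
\]
The three solutions of Theorem~\ref{th:series} are
\[
\sum_{k_1,k_2\ge0}
\frac{x_1^{k_1}x_2^{k_2}x_3^{(s-k_1-2k_2)/3}}
{k_1!\,k_2!\,\Gamma\bigl(\frac{s-k_1-2k_2}{3}+1\bigr)},
\]
taken with the branches $\log x_3=z_3+2\pi\mathrm ip$, $p=0,1,2$.
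\end{example}

\end{document}
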